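\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}(n)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Direct Approach to $N^{*}$-bundles and\\ Almost Ricci Flat Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naber and Tian attached an $N^{*}$-bundle to a sequence $M_i\to X$ collapsing with bounded curvature, and proved that a compact limit $X$ is a Ricci flat orbifold when the Ricci curvature tends to zero. We give short proofs of both theorems which use no infranil fibrations. The $N^{*}$-bundle is a product bundle, because frame bundles are canonically parallelized. In the Ricci flat case, a collapsing Killing field which is not parallel would have to grow both exponentially and subexponentially.
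\end{abstract}

\section{Introduction}

This paper gives new proofs of the two main theorems of Naber and Tian \cite{NT}. The first says that when manifolds $M_i^n$ collapse with bounded curvature, the tangent bundles of their frame bundles $FM_i$ converge to a fixed bundle $V^T$ over the limit $Y$ of the $FM_i$.

The picture behind our proof is the following. Put $G=O(n)$ and $\fm=\R^n\oplus\so$. The solder and connection forms identify $TFM_i$ equivariantly with $FM_i\times\fm$, so the limit ought to be $V^T=Y\times\fm$. Each $v\in\fm$ generates a flow on $FM_i$, and hence on $Y$. The velocities of these flows define a map $\rho:V^T\to TY$, and the collapsed directions at $y$ are those $v$ whose flow fixes $y$. Nothing has to be glued. The structure to be produced is the following; see Section \ref{sec_not} for the remaining terminology.

\begin{definition}[\cite{NT}]\label{def_N}
An $N^*$-bundle over $X$ consists of a smooth $G$-manifold $Y$ with finite principal isotropy, a $G$-vector bundle $V^T\to Y$ with invariant fiber metric $g^T$, an equivariant surjection $\rho:V^T\to TY$, and a nilpotent Lie algebra $\eta$, subject to these conditions.
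\begin{enumerate}
\item There are local trivializations $V^T|_U\cong TU\times\eta$ in which $\rho$ is the first projection.
\item The bundle $V^{ad}=\ker\rho$ has a $G$-invariant flat connection which is trivial in these trivializations, and the transition maps are affine on $\eta$. (Ours will be locally constant automorphisms of $\eta$.)
\item $Y/G$ is homeomorphic to $X$, and $G$ acts on $V^{ad}$ by Lie algebra homomorphisms.
\end{enumerate}
The quotient of $g^T$ by $\rho$ is a Riemannian metric $g^Y$ on $Y$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{NT}}]\label{thm_1}
Suppose the $\{A\}^k_0$-regular manifolds $(M_i^n,g_i)$, possibly with boundary, converge to a compact metric space $X$. Fix $\iota>0$ and $0<\alpha<1$. Along a subsequence there exist
\begin{enumerate}
\item a $(\{B\}^{k+1,\alpha}_0,r)$-bounded $N^*$-bundle $V^T\to Y$ over $X_\iota$, with $B=B(n,A)$ and $r=r(n,A^0)$;
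\item smooth equivariant Gromov Hausdorff approximations $f_i:FM_{i,\iota}\to Y$ realizing the convergence $(FM_i,g_i^{FM},G)\to(Y,g^Y,G)$;
\item equivariant bundle isomorphisms $\phi_i:TFM_{i,\iota}\to f_i^*V^T$ such that $\|\phi_i^*g^T-g_i^{FM}\|_{C^{k+1,\alpha}}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite[Sections 3 and 4]{NT}, the constants may involve the fixed parameters, and some room is left near the boundary. Precisely, $B$ depends on $\alpha$, and if there is a boundary then $B$ and $r$ depend on $\iota$. In that case the bundle is built over an open neighborhood of $X_\iota$, one component at a time, and the image of $f_i$ converges to the part $Y_\iota$ lying over $X_\iota$. Without boundary $X_\iota=X$ and $Y_\iota=Y$.
\end{remark}

The proof in \cite{NT} sharpens the fibration theorem of Cheeger, Fukaya and Gromov \cite{CFG}, builds nil atlases by Malcev rigidity, reduces their structure group, averages the metrics, and takes limits of transition functions. None of these steps is needed here. That $Y$ is a manifold and that the collapsed directions form a nilpotent algebra are theorems of Fukaya \cite{F}. We reprove both, the first by Cartan's argument for closed subgroups and the second by a variant of Zassenhaus' commutator argument. Thus the Margulis lemma and the almost flat theorem are not needed either.

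The use of the parallelism and of the sheaf of fields commuting with it comes from Molino's theory of Riemannian foliations \cite{Mo}. Related bundles and a groupoid description of the limit appear in work of Lott \cite{Lo1,Lo2}. For recent treatments of the fibration theorems see \cite{VW,W}.

\begin{theorem}[{\cite[Theorem 1.2]{NT}}]\label{thm_2}
If complete manifolds $(M_i^n,g_i)$ with diameter $1$, $|sec_i|\le K$ and $|Rc_i|\to0$ converge to $X$, then $X$ is a Ricci flat Riemannian orbifold with $|sec|\le K$.
\end{theorem}

The original argument applies a maximum principle to a determinant at each stage of a central series, then uses the orbifold splitting theorem and a further maximum principle. See \cite{Lo3} for the determinant method in the abelian case; we know of no other proof. We follow a single Killing field instead. Bochner's formula makes it grow exponentially, while the Riccati equation allows only growth $e^{C\sqrt L}$ at distance $L$. Both tools are classical, and Bochner's method was applied to collapsed manifolds by Rong \cite{R2}. As in \cite{NT}, there is a pinching corollary. It is the only place where we quote a fibration theorem.

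\begin{theorem}[{\cite[Theorem 1.3]{NT}}]\label{thm_3}
There is $\epsilon(n,K)>0$ such that a complete $M^n$ with diameter $1$, $|sec|\le K$ and $|Rc|\le\epsilon$ is an orbifold bundle, with infranil fibers, over a Ricci flat orbifold with $|sec|\le K$.
\end{theorem}

Section \ref{sec_not} fixes notation and Section \ref{sec_est} contains two routine estimates. We construct $Y$ and $\rho$ in Section \ref{sec_Y}, the nilpotent bracket in Section \ref{sec_nil}, and the flat connection and the maps $f_i$ in Section \ref{sec_flat}. Theorems \ref{thm_2} and \ref{thm_3} are proved in Section \ref{sec_ricci}, which does not depend on Section \ref{sec_flat}.

\section{Notation}\label{sec_not}

We write $M_\iota=\{x:d(x,\partial M)>\iota\}$ and $X_\iota=\lim M_{i,\iota}$. An $\{A\}^k_0$-regular manifold is metrically complete and satisfies $|sec|\le A^0$ and $|\nabla^jRm|\le A^j$ for $1\le j\le k$. In particular the $M_i$ above are compact. A weak chart is a local diffeomorphism from a Euclidean ball. An $N^*$-bundle is $(\{B\}^{k+1,\alpha}_0,r)$-bounded if each point is the center of a weak chart of radius $r$, carrying a trivialization as in Definition \ref{def_N}, in which the constants $B$ control the ellipticity and the $C^{k+1,\alpha}$ norms of $g^T$ and $g^Y$. Norms on $FM_i$ are also taken in uniform weak charts. ``Bounded'' always means bounded by constants as in Theorem \ref{thm_1}, which may also depend on the order of differentiation. We will decrease $r\ll\iota$ finitely many times.

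Fix the standard $G$-invariant inner product on $\fm$. On an orthonormal frame bundle let $\omega$ be the $\fm$-valued coframe formed by the solder form and the Levi-Civita connection. It is $G$-equivariant. For $v\in\fm$ let $E_v$ be the vector field with $\omega(E_v)=v$, and let $\Phi_v$ be its time one flow. Put
\[
c(v,w)=d\omega(E_v,E_w).
\]
By the structure equations, the components of $c$ are constants and components of curvature. For $\zeta\in\so$ the map $\Phi_\zeta$ is the action of $\exp\zeta$, and $c(\zeta,v)=-\zeta\cdot v$.

\section{Smoothing and Coordinate Estimates}\label{sec_est}

The metric $g^{FM}$ of \cite{NT} is defined by means of a smoothed connection, so we begin with the smoothing. We use three facts about Ricci flow.
\begin{itemize}
\item[(R1)] A complete metric with $|Rm|\le C_0$ has a Ricci flow on $[0,T(n,C_0)]$ with $|Rm|\le C(n,C_0)$ \cite{Sh}.
\item[(R2)] If the first $k\ge0$ derivatives of curvature are initially bounded on a ball, then $|\nabla^jRm|\le C_jt^{-\max(j-k,0)/2}$ on the ball of half the radius. Here $C_j$ depends only on $j$, $k$, $n$, the radius and the given bounds \cite[Chapter 3]{MT}.
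\item[(R3)] If initially $|sec|\le K$, then $|sec|\le K+C(n,K)t$ at time $t$ \cite{R1,Ka}.
\end{itemize}

\begin{lemma}\label{lem_smooth}
A compact $\{A\}^k_0$-regular $(M,g)$ has a metric $\tilde g$ such that, on $M_{\iota/4}$, the curvature of $\tilde g$ and all its derivatives are bounded in terms of $n,A^0,\iota$, we have $\frac12g\le\tilde g\le2g$, and $g$ is bounded in $C^{k+1,\beta}(\tilde g)$ for each $\beta<1$.
\end{lemma}

\begin{proof}
If there is a boundary we first remove it conformally, as in \cite{Ho}. Take a smooth $u:M\to[0,1]$ which vanishes near $\partial M$, equals $1$ on $M_{\iota/8}$, and has bounded gradient and Hessian. (Lift a Lipschitz cutoff to tangent balls with the pulled back metric, and average it against a smooth function of distance. Hessian comparison gives the bounds.) Then $u^{-2}g$ is complete on $\{u>0\}$ and has bounded curvature.

Let $g(t)$ be its Ricci flow. Put $\tilde g=g(T)$ on $M_{\iota/8}$ for a small fixed $T$, and extend $\tilde g$ arbitrarily. The first two claims follow from (R1) and (R2).

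For the third, use $\partial_t\tilde\nabla^jg(t)=-2\tilde\nabla^jRc$. The difference $\tilde\nabla^jRc-\nabla^jRc$ is a sum of contractions $\nabla^lRc*\tilde\nabla^{a_1}g(t)*\dots*\tilde\nabla^{a_m}g(t)$ with $l<j$ and $l+\sum a_\nu=j$. Induction and Gronwall's inequality, backwards from $T$, bound $\tilde\nabla^jg(t)$ by $C$ for $j\le k+1$ and by $C(1+|\log t|)$ for $j=k+2$. So the norms of $Rc$ in $C^{k+1}(\tilde g)$ and $C^{k+2}(\tilde g)$ are at most $Ct^{-1/2}$ and $Ct^{-1}$. By interpolation its $C^{k+1,\beta}$ norm is at most $Ct^{-(1+\beta)/2}$, which is integrable.
\end{proof}

Identify $FM$ with the frame bundle of $\tilde g$, and from now on take $\omega$ and $c$ from $\tilde g$. As in \cite{NT}, $g^{FM}$ is the pullback of $g$ plus the square of the connection form. Any smoothing with the properties in Lemma \ref{lem_smooth} may be used here. Thus
\[
g^{FM}=h(\omega,\omega)
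\]
for an equivariant function $h$ with values in the inner products on $\fm$.

\begin{lemma}\label{lem_chart}
For $p\in FM_{\iota/3}$ define $e_p(v)=\Phi_v(p)$ on the ball $B_r\subset\fm$. Then $e_p^*\omega$ is within $\frac12$ of the identity and is bounded in every $C^j$, and $h\circ e_p$ is bounded in $C^{k+1,\beta}$.
\end{lemma}

\begin{proof}
Evaluating $d\omega$ on the surface $(t,s)\mapsto e_p(t(v+sw))$ shows that $a(t)=(e_p^*\omega)_{tv}(tw)$ solves
\begin{equation}\label{eq_ode}
a'=w+c_{e_p(tv)}(v,a),\qquad a(0)=0.
\end{equation}
Hence $|a(1)-w|\le C|v||w|$. All derivatives of $c$ along the fields $E_v$ are bounded. So a $C^j$ bound on $e_p^*\omega$ gives a $C^{j+1}$ bound on $c\circ e_p$, and then on $e_p^*\omega$ by (\ref{eq_ode}). The last claim follows from Lemma \ref{lem_smooth}.
\end{proof}

\section{Construction of the Frame Space and of $V^T,\rho$}\label{sec_Y}

The maps $FM_i\to M_i$ are Riemannian submersions with fiber $G$. Hence a subsequence of the $FM_i$ converges equivariantly to a compact $G$-space $(\bar Y,d)$ with $\bar Y/G=X$. (If $FM_i$ has two components, place them a fixed large distance apart.) Fix Borel, almost equivariant approximations $q_i:FM_i\to\bar Y$, and write $p_i\to y$ if $q_i(p_i)\to y$. We may assume that the distance to $\partial M_i$ converges. Let $Y\supset Y_\iota$ be the open set where its limit exceeds $\iota/2$. Without boundary, $Y=\bar Y$.

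By Arzel\`a--Ascoli we may assume that the maps $(v,p)\mapsto\Phi_v(p)$ and the functions $c_i,h_i$ converge. We denote the limits by $\Phi_v,c,h$. They are equivariant and uniformly locally Lipschitz, and $t\mapsto\Phi_{tv}$ is a local flow.

Let $p_i\to y\in Y$. Then $e_{p_i}$ converges to $\pi_y(v)=\Phi_v(y)$. By Lemma \ref{lem_chart} and (\ref{eq_ode}), $e_{p_i}^*\omega_i$ converges smoothly to a coframe $\omega$ which depends only on $y$. Let $P_y$ be the ball $B_r$ with this coframe and with the metric $(h\circ\pi_y)(\omega,\omega)$. It has its own fields $E_v$ and flows $\Phi_v$, with $\Phi_v(0)=v$. For $a\in P_y$ and small $v$ put
\[
\tau_a(v)=\Phi_v(a).
\]
This is defined on $B_{r/4}$ if $|a|<r/4$. Wherever the maps are defined and we stay over $Y$, the following hold.
\begin{itemize}
\item[(a)] $\pi_y\circ\Phi_v=\Phi_v\circ\pi_y$ and $d\omega(E_v,E_w)=(c\circ\pi_y)(v,w)$.
\item[(b)] If $z=\pi_y(a)$, then $\tau_a$, viewed as a map from $P_z$ to $P_y$, preserves $\omega$ and satisfies $\pi_y\circ\tau_a=\pi_z$.
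\item[(c)] $\pi_y$ maps small balls onto balls of the same radius. In particular it is open.
\item[(d)] Every point of $\pi_y^{-1}(y)$ is a limit of points of $\Gamma_i=e_{p_i}^{-1}(p_i)$.
\end{itemize}
Indeed (a) and (b) are limits of identities for the $e_{p_i}$, while (c) and (d) follow by lifting shortest paths through these local isometries.

\begin{prop}\label{prop_Y}
$Y$ is a smooth $G$-manifold and each $\pi_y$ is a submersion. The kernel of $d\pi_y$ at $0$ is
\[
\fk_y=\{v\in\fm:\Phi_{tv}(y)=y\text{ for all small }t\}.
\]
\end{prop}

\begin{proof}
We first observe:
\begin{equation}\label{eq_cartan}
y_j\to y,\quad v_j\to0,\quad \frac{v_j}{|v_j|}\to v,\quad d(\Phi_{v_j}y_j,y_j)=o(|v_j|)\quad\Longrightarrow\quad v\in\fk_y.
\end{equation}
Indeed, for small $t>0$ and $m_j=\lfloor t/|v_j|\rfloor$, the Lipschitz bound on the flows gives $d(\Phi_{m_jv_j}y_j,y_j)\le Cm_j\,o(|v_j|)\to0$.

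If $v,w\in\fk_y$, then $\pi_y$ maps $\Phi_{tv}(tw)=t(v+w)+O(t^2)$ to $y$. So $\fk_y$ is a linear subspace by (\ref{eq_cartan}).

Next, $\pi_y$ is injective near $0$ on $\fk_y^\perp$. Otherwise there are $a_j\ne b_j$ in $\fk_y^\perp$, tending to $0$, with a common image $y_j$. Write $b_j=\Phi_{v_j}(a_j)$, so that $v_j=b_j-a_j+o(|v_j|)$. Then $\Phi_{v_j}y_j=y_j$, and (\ref{eq_cartan}) produces a unit vector in $\fk_y\cap\fk_y^\perp$, which is absurd.

The map $\fk_y^\perp\times\fk_y\ni(a,\kappa)\mapsto\Phi_a(\kappa)$ gives coordinates on $P_y$ near $0$, and
\[
\pi_y(\Phi_a(\kappa))=\Phi_a(y)=\pi_y(a).
\]
Since $\pi_y$ is open, it maps a neighborhood of $0$ in $\fk_y^\perp$ homeomorphically onto a neighborhood of $y$. This is a chart, in which $\pi_y$ is a submersion near $0$. By (b), $\pi_z$ is also a submersion near $0$ in this chart, for every $z$ in its image. So in any of the charts, a function is smooth near $z$ exactly when its composite with $\pi_z$ is smooth near $0$. The charts are therefore compatible, and by (b) each $\pi_y$ is a submersion everywhere.

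By (a), $\Phi_v(y)$ is smooth in $(v,y)$. Each $\sigma\in G$ acts smoothly because $\pi_y(v)\sigma=\pi_{y\sigma}(\sigma^{-1}v)$. As $\exp\zeta$ acts by $\Phi_\zeta$, the action is smooth.
\end{proof}

We now define
\[
V^T=Y\times\fm,\qquad g^T=h,\qquad\rho_y(v)=\frac{d}{dt}\Big|_{t=0}\Phi_{tv}(y),
\]
with the diagonal action of $G$. By (a), $d\pi_y=\rho\circ\omega$. So $\rho$ is a smooth equivariant surjection with $V^{ad}_y=\fk_y$, and $\pi_y$ is a Riemannian submersion to $(Y,g^Y)$. It therefore maps small balls onto $g^Y$-balls. Comparing with (c), the distance of $g^Y$ agrees locally with $d$.

\section{The Nilpotent Structure of $V^{ad}$}\label{sec_nil}

Let $\fn$ be the sheaf of Lie algebras of vector fields $\xi$ on $P_y$ with $\mathcal L_\xi\omega=0$ and $d\pi_y(\xi)=0$. The maps in (b) preserve it. Its sections commute with all $E_v$, so on a connected set they are determined by one value. Conversely, for $\kappa\in\fk_y$ the maps $\tau_{t\kappa}$ preserve $\omega$ and $\pi_y$ by (b). Hence
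\[
\xi_\kappa=\frac{d}{dt}\Big|_{t=0}\tau_{t\kappa}
\]
is a section over $B_{r/4}$ with $\xi_\kappa(0)=\kappa$. For $|\kappa|\le1$ all its derivatives are bounded. It follows that $\fn$ is locally constant, and that $\xi\mapsto\omega(\xi)(a)$ identifies its stalk at $a$ with $\fk_{\pi_y(a)}$.

For $\xi\in\fn$ and any vector field $Z$, Cartan's formula gives
\begin{equation}\label{eq_kill}
Z\,\omega(\xi)=c(\omega(Z),\omega(\xi)).
\end{equation}
This is Kostant's equation of Killing transport \cite{Ko}. If $Z\in\fn$, its left side is $\omega([Z,\xi])$. Thus $\fk_y$ is a Lie algebra with bracket $c_y$, and $G$ preserves this bracket. The time $t$ flow of $\xi_\kappa$ is $\tau_{t\kappa}$, since both maps preserve $\omega$ and send $0$ to $t\kappa$.

\begin{prop}\label{prop_nil}
The Lie algebra $\fk_y$ is nilpotent.
\end{prop}

\begin{proof}
Otherwise, by Engel's theorem, some $\ad\kappa$ is not nilpotent. Put $w=t\kappa$, and for all small $u\in\fm$ consider the commutator
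\[
Q(u)=\tau_u^{-1}\tau_w^{-1}\tau_u\tau_w(0).
\]
It is smooth in $(u,w)$ and vanishes if $u=0$ or $w=0$. Its derivative $D=dQ_0$ restricts to $e^{t\ad\kappa}-1$ on $\fk_y$. Fix $t\neq0$ so small that $\|D\|\le\frac12$ and this restriction is not nilpotent.

Decompose $\fm=\fm_0\oplus\fm_1$ into $D$-invariant subspaces, with $D$ nilpotent on $\fm_0$ and invertible on $\fm_1$. Then $\fk_y\cap\fm_1\ne0$. Choose $\lambda>0$ with $4\lambda|u|\le|Du|\le\frac12|u|$ on $\fm_1$. Renorm $\fm_0$ so that $|Du|\le\lambda|u|$ there, and use the norm $|u|=\max(|u_0|,|u_1|)$ on $\fm$.

By (d) there are $w_i\in\Gamma_i$ tending to $w$. Define $Q_i$ like $Q$, using $w_i$ and the coframe $e_{p_i}^*\omega_i$. Then $Q_i(0)=0$ and $Q_i\to Q$ smoothly. For $u\in\Gamma_i$ the corresponding map $\tau_u$ satisfies $e_{p_i}\circ\tau_u=e_{p_i}$, so $Q_i$ maps small elements of $\Gamma_i$ into $\Gamma_i$. Choose $s>0$ such that $|Q_i(u)-Du|\le\lambda|u|$ for $|u|\le s$ and large $i$. On the cone
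\[
\mathcal C=\{u:0<|u|\le s,\ |u_0|\le|u_1|\}
\]
we then have
\[
|Q_i(u)_0|\le2\lambda|u|,\qquad 3\lambda|u|\le|Q_i(u)_1|\le\tfrac58|u|.
\]
So $Q_i$ maps $\Gamma_i\cap\mathcal C$ into itself and strictly decreases the norm. This set is finite, as $e_{p_i}$ is a local diffeomorphism, so it is empty. But the interior of $\mathcal C$ meets $\fk_y$, which contradicts (d).
\end{proof}

\begin{lemma}\label{lem_iso}
The principal isotropy of $Y$ is finite.
\end{lemma}

\begin{proof}
The isotropy algebra at $y$ is $\fk_y\cap\so$. An element $\zeta$ of it acts on $\fk_y$ by $-\ad\zeta$, which is skew and nilpotent, hence zero. If $y$ lies on a principal orbit, $\zeta$ also acts by zero on the normal space $\fm/(\fk_y+\so)$. Then $\zeta^2\R^n\subset\R^n\cap\so=0$, so $\zeta=0$.
\end{proof}

\section{The Flat Geometry of $V^{ad}$ and Proof of Theorem \ref{thm_1}}\label{sec_flat}

For $a\in B_{r/4}\subset P_y$, the map $T_a\kappa=\omega(\xi_\kappa)(a)$ is a Lie algebra isomorphism $\fk_y\to\fk_{\pi_y(a)}$. So the terms $\fk=\fk^1\supset\fk^2\supset\cdots$ of the lower central series are smooth invariant subbundles of $V^{ad}$.

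Let $\kappa\in\fk^j_y$. By (\ref{eq_kill}), the derivative of $T_a\kappa$ along a fiber of $\pi_y$ lies in $\fk^{j+1}$. Therefore $T_a\kappa$ modulo $\fk^{j+1}$ descends to a local section of $\fk^j/\fk^{j+1}$. By (b), the germs at a point of $Y$ obtained in this way do not depend on the choice of $y$ and $a$. They are the parallel sections of a flat connection on
\[
\gr\fk=\bigoplus_j\fk^j/\fk^{j+1}.
\]
This connection preserves the graded bracket, and it is $G$-invariant because it involves no choices. Identify $\gr\fk$ with $V^{ad}$ by taking orthogonal complements in $\fm$. This defines $\nabla^{flat}$ on $V^{ad}$. We take $\eta=\gr\fk_y$, whose isomorphism type is constant on each component of $Y/G$.

\begin{proof}[Proof of Theorem \ref{thm_1}]
(1) Let $y\in Y_\iota$ and $U=\fk_y^\perp\cap B_r$. The kernel of $d\pi_y$ at $a$ consists of the vectors $\xi_\kappa(a)=\kappa+O(|a||\kappa|)$. After a uniform decrease of $r$, the map $\pi_y|_U$ is therefore a weak chart. Let $\bar T_a:\eta\to V^{ad}_{\pi_y(a)}$ be the map induced by $T_a$ on the graded algebras. By Gram--Schmidt, $\bar T_a$ has bounded derivatives in $a$, and $\bar T_0$ is the identity. In the trivialization
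\[
TU\times\eta\to V^T,\qquad(w,\kappa)\mapsto\omega_a(w)+\bar T_a\kappa\qquad(w\in T_aU),
\]
$\rho$ is the projection and $\nabla^{flat}$ is trivial. The transition maps on $\eta$ are thus locally constant automorphisms. The trivialization is uniformly close to the identity of $\fm$ and has bounded derivatives, while $h\circ\pi_y$ is uniformly positive and bounded in $C^{k+1,\beta}$. This gives the bounds for $g^T$ and for its quotient $g^Y$. The remaining conditions were verified in Sections \ref{sec_Y} and \ref{sec_nil}.

(2) By the Mostow--Palais theorem \cite[Chapter VI]{Br}, a relatively compact invariant neighborhood of $Y_\iota$ has a smooth equivariant embedding $J$ into an orthogonal representation of $G$. Let $\Pi$ be the nearest point projection onto its image, followed by $J^{-1}$. With a radial mollifier $\chi_s$ of small scale $s$ on $\fm$, put
\[
J_i(p)=\int_GJ(q_i(p\sigma))\,\sigma^{-1}\,d\sigma,\qquad
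J_{i,s}(p)=\int_\fm\chi_s(v)\,J_i(\Phi_vp)\,dv.
\]
These maps are equivariant. If $p_i\to y\in Y_\iota$, then $J_i\circ e_{p_i}\to J\circ\pi_y$ uniformly on a fixed ball about $0$. In the chart $e_{p_i}$, the substitution $b=\Phi_v(a)$ writes the second integral with a smooth kernel in $(a,b)$, and these kernels converge smoothly. So for fixed $s$,
\[
J_{i,s}\circ e_{p_i}\to\int\chi_s(v)\,J\circ\Phi_v\circ\pi_y\,dv\qquad\text{smoothly}.
\]
As $s\to0$ the right side tends smoothly to $J\circ\pi_y$, uniformly in $y$. Let $s_i\to0$ slowly enough and set $f_i=\Pi\circ J_{i,s_i}$. Then $f_i$ is smooth and equivariant, and
\begin{equation}\label{eq_f}
f_i\circ e_{p_i}\to\pi_y\quad\text{smoothly whenever }p_i\to y.
\end{equation}
In particular $d(f_i,q_i)\to0$ uniformly, which proves (2).

(3) For $w\in T_pFM_i$ let $\phi_i(w)=(f_i(p),\omega_i(w))$. This is an equivariant isomorphism, and
\[
\phi_i^*g^T-g_i^{FM}=(h\circ f_i-h_i)(\omega_i,\omega_i).
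\]
In the charts $e_p$ this tends to zero uniformly. By (\ref{eq_f}) and Lemma \ref{lem_chart}, its $C^{k+1,\beta}$ norm stays bounded as $i\to\infty$, for any $\beta\in(\alpha,1)$. Interpolation finishes the proof.
\end{proof}

\begin{remark}
By (\ref{eq_f}) the $f_i$ are submersions for large $i$, and $df_i-\rho\circ\phi_i\to0$. So $V^{ad}$ is the limit of the tangent spaces to their fibers.
\end{remark}

\begin{remark}
Theorem \ref{thm_1} does not prescribe $\eta$, and the construction in \cite{NT} uses the ungraded algebra. Our $V^{ad}$ carries both brackets. One can also take $\eta=\fk_y$, although we claim no uniform bounds for this variant. Write $Aut(\fk_y)=\mathsf L\ltimes\mathsf U$ with $\mathsf U$ the unipotent radical \cite{Ms}, and let $\mathcal Q$ be the principal $Aut(\fk_y)$-bundle of $V^{ad}$. Automorphisms which are trivial on $\gr\fk_y$ lie in $\mathsf U$, so $\mathcal Q/\mathsf U$ has an invariant flat connection. The central series of $\mathsf U$ exhibits $\mathcal Q/\mathsf L$ as a tower of affine bundles, so averaging gives it an invariant section. The resulting reduction of $\mathcal Q$ is isomorphic to $\mathcal Q/\mathsf U$, and hence is flat.
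\end{remark}

\section{Proof of Theorems \ref{thm_2} and \ref{thm_3}}\label{sec_ricci}

Let $(M_i,g_i)$ be as in Theorem \ref{thm_2}. Along the Ricci flow (R1) we have $\partial_t|Rc|^2\le\Delta|Rc|^2+C|Rc|^2$. So $Rc(g_i(t))\to0$ uniformly on $[0,T]$, and for each $t$ the manifolds $(M_i,g_i(t))$ still converge to $X$. Fix $t_0>0$ and apply Sections \ref{sec_Y} and \ref{sec_nil} with both $g_i$ and $\tilde g_i$ replaced by $g_i(t_0)$. Now $Y$ is a closed manifold and $h$ is the standard inner product. Write $\bar v$ for the $\R^n$-component of $v\in\fm$.

We first view $\fn$ as a sheaf of Killing fields. Let $p_i\to y$, let $e\in\R^n$ be a unit vector, and let $L\ge0$. Pull back the metrics to $W=(-r,L+r)\times B^{n-1}_r$ by Fermi coordinates along the geodesic with initial vector $p_ie$. A subsequence converges smoothly to a Ricci flat metric on $W$. The maps of frame bundles converge to an equivariant map $\pi:FW\to Y$ which sends the initial frame to $y$. We call $W$ a \emph{tube} at $y$. As in (b), near any frame $q$ the map $v\mapsto\Phi_v(q)$ identifies $P_{\pi(q)}$ with $FW$, preserving $\omega$ and the projections to $Y$.

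A local field preserving $\omega$ is the lift of a local Killing field. Since $\pi$ is equivariant, $\fn$ thus gives a locally constant sheaf of Killing fields on $W$. As $W$ is simply connected, each $\kappa\in\fk_y$ determines a Killing field $V$ on all of $W$. If $\xi$ is its lift, the two components of $\omega(\xi)(q)$ are $V$ and $\nabla V$ in the frame $q$. Bochner's formula reads
\begin{equation}\label{eq_boch}
\Delta|V|^2=2|\nabla V|^2.
\end{equation}

To continue $V$ beyond one tube, define a \emph{path} to be a piecewise continuous function $u$ from a compact interval to $\fm$. Its length is $\int|\bar u|$. It transports $(y,\kappa)\in V^{ad}$ by the equations
\begin{equation}\label{eq_tr}
y'=\rho_y(u),\qquad\kappa'=c_y(u,\kappa).
\end{equation}
A curve $q(t)$ of frames in a tube gives the path $u=\omega(q')$. By (\ref{eq_kill}), the solution is then $y=\pi(q)$ and $\kappa=\omega(\xi)(q)$, so that $|\bar\kappa|=|V|$. There is a fixed $s>0$, smaller than the injectivity radius of the tubes along their axes, such that every path of length at most $s$ arises in this way. In particular transport preserves $V^{ad}$. Since $\so$ acts by skew maps, $|\kappa|$ grows at most by a factor $e^{CL}$ along a path of length $L$.

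\begin{prop}\label{prop_par}
We have $\fk_y\subset\R^n$ for every $y$. That is, all the fields $V$ are parallel.
\end{prop}

\begin{proof}
\emph{Step 1: removing the parallel fields.} Let $\fp_y$ be the space of those $\kappa\in\fk_y$ which stay in $\R^n$ along every path, and let $\fs_y$ be its orthogonal complement in $\fk_y$. Transport preserves $\fp$. We claim that it preserves $\fs$.

Let $V,Z\in\fn$ be fields on a tube, with $Z$ parallel. Since $V$ is Killing, $[Z,V]=\nabla_ZV$ is again parallel. Iterating and using Proposition \ref{prop_nil}, we get $(\nabla V)^mZ=0$ for some $m$. As $\nabla V$ is skew, $\nabla_ZV=0$. Hence $d\langle V,Z\rangle=-\langle\nabla_ZV,\cdot\rangle=0$, which proves the claim. In particular $\fs$ is a subbundle. Suppose it is not zero.

\emph{Step 2: exponential growth.} For $0\ne\kappa\in\fs$, some path strictly increases $|\bar\kappa|$. Otherwise $|V|$ has an interior maximum in a tube, so $V$ is parallel there by (\ref{eq_boch}) and the strong maximum principle. Repeating this along the short pieces of any path would give $\kappa\in\fp$.

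The unit sphere bundle of $\fs$ is compact, and a path which works for $\kappa$ works for nearby vectors. So there are $\ell,\delta>0$ such that, for every $\kappa\in\fs$, some path of length at most $\ell$ increases $|\bar\kappa|$ by at least $\delta|\kappa|\ge\delta|\bar\kappa|$.

Fix $\kappa_0\in\fs$ with $|\bar\kappa_0|=1$. For $R>1$ let $L=L(R)$ be the infimum of the lengths of paths which carry $\kappa_0$ to a vector with $|\bar\kappa|\ge R$. Then $L\to\infty$ as $R\to\infty$, and iteration gives
\begin{equation}\label{eq_log}
L\le C(1+\log R).
\end{equation}

\emph{Step 3: a shortest path.} Cut a nearly shortest path into a fixed number $N$ of pieces of length at most $s$. Within a tube, replace each piece by a shortest geodesic followed by a rotation, ending at the same frame. This does not change the transport or increase the length. Such paths are parametrized by the compact set $(\bar B^n_s\times SO(n))^N$, so the infimum is attained. A minimizer has no corners, as they could be cut inside a tube. It is therefore the axis $\gamma:[0,L]\to W$ of a tube, on which $\kappa_0$ defines a Killing field $V$.

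We have $|V|=R$ at $\gamma(L)$, and $|V|<R$ at all points of $W$ at distance less than $L$ from $\gamma(0)$. By (\ref{eq_boch}) and Hopf's boundary lemma on a small ball $B_\epsilon(\gamma(L-\epsilon))$, the level set $\Sigma=\{|V|=R\}$ is a smooth hypersurface near $\gamma(L)$. Since $\gamma$ is a shortest curve to $\Sigma$, it meets $\Sigma$ orthogonally and has no focal points of $\Sigma$ in $(0,L]$. The normal $\Sigma$-Jacobi fields therefore satisfy $J'=HJ$ on this interval, where $H(t)$ is symmetric and solves the Riccati equation. As $Rc=0$, the trace of that equation is
\[
(\tr H)'=-|H|^2.
\]
The flow of $V$ preserves $|V|$, so it moves $\gamma$ through geodesics normal to $\Sigma$. Hence $V$ is one of these Jacobi fields, and $V'=HV$.

\emph{Step 4: subexponential growth.} Take $R$ so large that $L\ge4$. Let $\chi$ be the piecewise linear function on $[1,L]$ which vanishes at the ends and equals $1$ on $[2,L-1]$. Then
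\[
\int\chi^2|H|^2=2\int\chi\chi'\tr H\le2\sqrt{2n}\,\Big(\int\chi^2|H|^2\Big)^{1/2},
\]
so $\int_2^{L-1}|H|^2\le8n$. Since $|V(\gamma(2))|\le C$, Cauchy--Schwarz gives $|V|\le Ce^{\sqrt{8nL}}$ on $[2,L-1]$. At some $t\in[L-2,L-1]$ we have $|H|^2\le8n$, so $|V'(t)|$ obeys a bound of the same form. The Jacobi equation on $[t,L]$, with bounded curvature, now yields
\[
R\le Ce^{\sqrt{8nL}}
\]
with $C$ independent of $R$. This contradicts (\ref{eq_log}) for large $R$. So $\fs=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
By Proposition \ref{prop_par}, the isotropy algebras $\fk_y\cap\so$ vanish. So $X=Y/G$ is a Riemannian orbifold. Its local models are $S/G_y$, where $S$ is a slice at $y$ with the metric transverse to the orbits.

In a tube at $y$, the locally defined composite $FW\to Y\to S$ is a Riemannian submersion with kernel $\fk\oplus\so$. It descends to a Riemannian submersion from an open subset of $W$ to $S$, whose vertical spaces are spanned by parallel fields. Thus $W$ is locally the Riemannian product of $S$ and a Euclidean space. Hence $S$ is Ricci flat, and $|sec_S|\le K+Ct_0$ by (R3). The distance on $X$, which determines the curvature of its regular part, does not depend on $t_0$. Letting $t_0\to0$ gives $|sec_X|\le K$.
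\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_3}]
Apply the above to a sequence of counterexamples with $|Rc_i|\to0$. The smoothed frame bundles converge equivariantly, with bounded curvature, to the closed manifold $Y$. In this situation Fukaya's fibration theorem \cite{F} (see also \cite{CFG}) provides, for large $i$, equivariant fiber bundles $FM_i\to Y$ such that both their fibers $N_i$ and the fibers of the induced maps $M_i\to Y/G$ are infranil. Over $S/G_y$ the induced map is the projection $(S\times N_i)/G_y\to S/G_y$. Since every $G_y$ is finite, $M_i\to X$ is an orbifold bundle of the required kind. This is a contradiction.
\end{proof}

\end{document}
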